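# Factor matchings of sharp tail on coin flips and Poisson points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Color the vertices of $\mathbb Z^d$ by fair coin flips, or take two independent Poisson processes of equal intensity, and match points of opposite colors by a deterministic, translation-equivariant rule. For $d\ge3$ we construct a rule under which a typical point is matched farther than $r$ with probability $(2+o(1))h(r)$, where $h(r)$ is the probability that it has no point of the other color within distance $r$. The constant 2 cannot be lowered, even with extra randomness. The best earlier bound was $C\exp(-cr^d)$ with an unspecified $c$. For $d=2$ we improve the known tail $C/r$ to $C/(r\sqrt{\log r})$, and show that this order is best possible.

## 1. Introduction

Fix a norm $\|\cdot\|$ on $\mathbb R^d$. Let $B(x,r)$ be its closed ball and $v$ the volume of $B(0,1)$. In the **coin flip model** let $\Pi=\mathbb Z^d$, and in the **Poisson model** let $\Pi$ be a Poisson process of intensity 2. Each $x\in\Pi$ is independently yellow ($\omega(x)=1$) or blue ($\omega(x)=-1$) with probability $1/2$. We also write $\omega$ for the signed measure $\sum_x\omega(x)\delta_x$.

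A perfect matching $M$ between the two colors is **invariant** if its joint law with $\omega$ is invariant under translations (by $\mathbb Z^d$ or $\mathbb R^d$, respectively). A matching, or any other object, is a **factor** if it is a measurable equivariant function of $\omega$. Let $\mathbf P^*$ be the Palm measure, under which $0\in\Pi$; for coin flips $\mathbf P^*=\mathbf P$. Put $X=\|M(0)\|$. Let $D(x)$ be the distance from $x$ to the nearest point of the other color, and set

$$h(r)=\mathbf P^*(D(0)>r)=\begin{cases}2^{1-|B(0,r)\cap\mathbb Z^d|}&\text{for coin flips,}\\ e^{-vr^d}&\text{for Poisson points.}\end{cases}$$

The following two theorems hold in both models.

**Theorem 1.1.** *Let $d=2$. There is a factor matching such that*
$$\mathbf P^*(X>r)\le \frac{C}{r\sqrt{\log r}}\qquad(r\ge2).$$
*Every invariant matching has $\mathbf E^*\min(X,r)\ge c\sqrt{\log r}$ for large $r$, and hence $\limsup_{r\to\infty} r\sqrt{\log r}\,\mathbf P^*(X>r)>0$.*

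**Theorem 1.2.** *Let $d\ge3$. There is a factor matching such that*
$$\left|\frac{\mathbf P^*(X>r)}{h(r)}-2\right|\le C\varepsilon(r)\qquad(r\ge1),$$
*where $\varepsilon(r)=e^{-cr^{d-1}}$ for coin flips and $\varepsilon(r)=r^{-d(d-2)}$ for Poisson points. Every invariant matching has $\limsup_{r\to\infty}\mathbf P^*(X>r)/h(r)\ge2$.*

The factor 2 appears because a point with $D>r$ forces a long edge on its partner as well as on itself. Thus Theorem 1.2 says that almost all long edges can be confined to the places where they are unavoidable. We do not determine the best constant in Theorem 1.1.

A factor matching of coin flips is **finitary** if almost surely $M(0)$ is determined by the colors in a finite random ball. The rule in Theorem 1.2 cannot have this property.

**Proposition 1.3.** *Every finitary factor matching of coin flips has $\mathbf P(X>r)=\exp(-o(r^d))$.*

The problem goes back to Holroyd and Peres [HP], who showed that $\mathbf E^*X^{d/2}=\infty$ for $d\le2$. Soo [S] gave factor matchings of polynomial tail. Holroyd, Pemantle, Peres and Schramm [HPPS] obtained the tails $Cr^{-d/2}$ for $d\le2$ and $C\exp(-cr^d)$ for $d\ge3$, using extra randomness when $d\ge2$. For factor matchings of coin flips, Timár [T1] gave $C/r$ for $d=2$ and $C\exp(-cr^{d-2-\epsilon})$ for $d\ge3$. He later reached $C\exp(-cr^d)$ for Poisson points [T2], by combining the allocation of [MT] with a rounding theorem of Bowen, Kun and Sabok [BKS]. To our knowledge these were the best bounds, and Theorems 1.1 and 1.2 are new even for randomized matchings. Bounds in terms of hole probabilities for other models are in [ESY] and [SY].

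Both theorems have finite relatives. Pérez-Giménez and Raz [PR] announced that for $d\ge3$, with high probability, a random bipartite geometric graph in a cube acquires a perfect matching when it loses its last isolated vertex. The factor $\sqrt{\log r}$ in the plane comes from the theorem of Ajtai, Komlós and Tusnády [AKT], a local form of which was applied to stationary matchings in [HMO].

We use three known tools.

**Lemma 1.4.**

(a) *If $(\omega,M,S)$ is jointly invariant and $S\subset\Pi$, then $\mathbf P^*(M(0)\in S)=\mathbf P^*(0\in S)$.*

(b) *A locally finite factor graph has a factor maximal independent set, provided its vertices are points of $\Pi$ or finitely many labelled copies of each.*

(c) *Let $G$ be a connected, locally finite, one-ended factor graph on $\Pi$ whose edges join opposite colors. If $G$ has an everywhere positive factor fractional perfect matching, then $G$ contains a factor perfect matching.*

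Part (a) is the mass transport principle [HPPS]. Part (b) is from [KST, Section 4], and holds for factors of any process on which translations act freely. Part (c) is [BKS, Theorem 1.1], applied as in [T2] to the graphing that $G$ defines on the Palm space. This graphing is hyperfinite because the translation group is amenable [CFW].

Sections 2–4 construct the matching of Theorem 1.2, and Section 5 that of Theorem 1.1. Section 6 contains the lower bounds. Choices among finitely many options are made by a fixed translation-equivariant rule, such as lexicographic order. The positive constants $c,C$ may change from line to line. They depend only on the norm and on parameters already fixed.

## 2. A first matching

In Sections 2–4 we assume $d\ge3$. We begin with a matching whose long edges are unlikely to occur at many separated places.

**Proposition 2.1.** *There are constants $c_0,C_0>0$, a factor matching $M_0$, and a $\frac1{10}$-Lipschitz factor function $\rho:\mathbb R^d\to[1,\infty)$ with the following properties.*

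(i) *$\|x-M_0(x)\|\le5\rho(x)$ for all $x\in\Pi$.*

(ii) *If $t\ge\rho(z)$, then $B(z,t)$ contains at least $c_0t^d$ points of each color, and at most $C_0t^d$ points in all.*

(iii) *For every $a>0$ there is an integer $m$ such that, for all $K,s\ge1$ and $y\in\mathbb R^d$,*
$$\mathbf P\big((y,s)\text{ is }K\text{-crowded}\big)\le C_{a,K}\,e^{-as^d}.$$
*Here $(y,s)$ is **$K$-crowded** if $B(y,Ks)$ contains either a point where $\rho>ms$, or $m$ points at pairwise distances greater than $ms$ where $\rho>s/50$.*

**The field.** We use a version of the gravitational field of [CPPR]. Put
$$\Gamma_R(x)=\frac{x}{dv}\big(\|x\|^{-d}-R^{-d}\big)_+,\qquad F_R(x)=\sum_{y\in\Pi}\omega(y)\Gamma_R(x-y).$$
Then $\int\|\Gamma_R\|\le R$. For Lipschitz $\varphi$, integration by parts along rays shows that $-\int\Gamma_R\cdot\nabla\varphi$ equals $\varphi(0)$ minus the average of $\varphi$ over $B(0,R)$.

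Let $\mu$ be the intensity measure of $\Pi$. For $R'\ge R\ge1$ we have $\|(\Gamma_{R'}-\Gamma_R)(x)\|\le C\max(R,\|x\|)^{1-d}$. Since $d\ge3$, this gives
$$\sup\|\Gamma_{R'}-\Gamma_R\|\le CR^{1-d},\qquad \int\|(\Gamma_{R'}-\Gamma_R)(x-y)\|^2\,\mu(dy)\le CR^{2-d}.\tag{2.1}$$
Hence $\mathbf E\|F_{2R}(x)-F_R(x)\|\le CR^{1-d/2}$, and almost surely $F_{2^k}$ converges in $L^1_{\rm loc}$ to a field $F=F_\infty$. Likewise $\omega(B(\cdot,2^k))/2^{kd}\to0$ in $L^1_{\rm loc}$. So almost surely
$$\omega(\varphi)=-\int F\cdot\nabla\varphi\quad\text{for all compactly supported Lipschitz }\varphi.\tag{2.2}$$

**Lemma 2.2.** *For $\delta,\theta\in(0,1]$ there is $c>0$ such that, whenever $1\le\theta t\le R\le R'\le\infty$,*
$$\mathbf P\Big(\int_{B(z,5t)}\|F_{R'}-F_R\|>\tfrac13\delta t^{d+1}\Big)\le2d\exp(-ct^2R^{d-2}).$$

*Proof.* In both models $\mathbf Ee^{\omega(g)}\le\exp\int(\cosh g-1)\,d\mu\le\exp\int g^2d\mu$ for compactly supported $g$ with $|g|\le1$. Apply this to each coordinate and use (2.1), together with Fatou's lemma if $R'=\infty$. We obtain
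$$\mathbf E\exp\big(\lambda\|F_{R'}(x)-F_R(x)\|\big)\le2d\exp(C\lambda^2R^{2-d})\qquad(0\le\lambda\le cR^{d-1}).$$
By Jensen's inequality the same bound holds with $\|F_{R'}(x)-F_R(x)\|$ replaced by its average over $B(z,5t)$. Now use Markov's inequality with $\lambda=c'tR^{d-2}$, where $c'$ is small in terms of $\delta$ and $\theta$. ∎

**Definition of $\rho$.** Choose $c_0$ small and $C_0$ large so that, for large $t$, the following events have probability at most $Ce^{-ct^d}$:

- (E1) some color has fewer than $c_0(2t)^d$ points in $B(z,t/3)$;
- (E2) $B(z,6t)$ contains more than $C_0t^d$ points.

A small $\delta$, depending only on $c_0$ and the norm, will be fixed in (2.3). Put $\theta=\min(1,\delta/(3C_0))$, and take $t_0\ge1/\theta$ large. For $t\ge t_0$, call $z\in\mathbb R^d$ **$t$-bad** if one of the following holds:

- some color has fewer than $c_0t^d$ points in $B(z,t/2)$;
- $B(z,t)$ contains more than $C_0t^d$ points;
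- $\int_{B(z,2t)}\|F\|>\delta t^{d+1}$.

As in [ESY], we pass to a Lipschitz envelope of the local scale:
$$\rho(x)=\max\Big(t_0,\ \sup\big\{2t-\tfrac1{10}\|x-z\|:\ z\text{ is }t\text{-bad}\big\}\Big).$$
If $t\ge\rho(z)$, then $z$ is not $t$-bad. This gives (ii).

**Lemma 2.3.** *Let $R\ge t\ge t_0$. The event that some point of $B(z,t/10)$ is $t'$-bad for some $t'\in[t,2t]$ is contained in a union $E\cup E'$, where $E$ depends only on the configuration in $B(z,7R)$, and*
$$\mathbf P(E)\le Ce^{-ct^d},\qquad \mathbf P(E')\le C\exp(-ct^2R^{d-2}).$$

*Proof.* Let $E$ be the union of (E1), (E2) and the event $\int_{B(z,5t)}\|F_R-F_{\theta t}\|>\delta t^{d+1}/3$. Let $E'$ be the event $\int_{B(z,5t)}\|F-F_R\|>\delta t^{d+1}/3$. If (E2) fails, then
$$\int_{B(z,5t)}\|F_{\theta t}\|\le\theta t\cdot C_0t^d\le\delta t^{d+1}/3.$$
So outside $E\cup E'$ none of the three kinds of badness can occur. The probability bounds follow from Lemma 2.2. ∎

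Taking $R=t$ and applying the Borel–Cantelli lemma shows that $\rho$ is finite.

*Proof of (iii).* We may assume $s\ge50t_0$. If $\rho(x)>u\ge t_0$, then there is a $t$-bad $z$ with $t>u/2$ and $\|x-z\|<20t$.

Apply Lemma 2.3 with $R=t$ and sum over dyadic scales. For $\Lambda=\Lambda(a)$ large, the probability that there is a $t$-bad $z$ with $t\ge\Lambda s$ and $\|z-y\|\le Ks+20t$ is at most $C_{a,K}e^{-as^d}$. Exclude this event, and let $m\ge200\Lambda$. The first kind of crowding is then impossible. The second kind yields $m$ bad points, with scales between $s/100$ and $\Lambda s$.

Round each scale down to a number $t_i$ of the form $2^jt_0$, and move the bad point to a point $z_i$ of a fixed $t_i/10$-net. The number of possible lists $(z_i,t_i)_{i\le m}$ is bounded independently of $s$. The $z_i$ are more than $(m-41\Lambda)s$ apart. Hence for $R=ms/20$ the balls $B(z_i,7R)$ are disjoint, and the corresponding events $E$ of Lemma 2.3 are independent. Each list therefore has probability at most
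$$C^m\exp\big(-cm(s/200)^d\big)+Cm\exp\big(-c(s/200)^2(ms/20)^{d-2}\big).$$
This is at most $C_ae^{-as^d}$ if $m$ is large in terms of $a$. ∎

*Proof of (i).* Let $\varphi(u)$ be the multiple of $(1-\|u\|)_+$ with integral 1, and put
$$\varphi_z(x)=\rho(x)^{-d}\varphi\big((x-z)/\rho(x)\big).$$
Then $\int\varphi_z(x)\,dz=1$ for every $x$. If $\varphi_z(x)>0$, then $\|x-z\|<\rho(x)$ and $0.9<\rho(z)/\rho(x)<1.1$. It follows that:

- $\varphi_z$ is supported in $B(z,2\rho(z))$ and is at least $c\rho(z)^{-d}$ on $B(z,\rho(z)/2)$;
- $|\nabla\varphi_z|\le C\rho(z)^{-d-1}$ and $\int|\nabla\varphi_w(x)|\,dw\le C/\rho(x)$.

Let $p_z$ and $q_z$ be the sums of $\varphi_z$ over the yellow and the blue points, respectively. Since $z$ is not $\rho(z)$-bad, both are at least a constant $c_1$ that depends only on $c_0$ and the norm. Define
$$n(z,w)=\int F\cdot(\varphi_z\nabla\varphi_w-\varphi_w\nabla\varphi_z).$$
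This function is antisymmetric. By (2.2) and $\int\nabla\varphi_w\,dw=0$, we have $\int n(z,w)\,dw=p_z-q_z$. Moreover,
$$\int|n(z,w)|\,dw\le C\rho(z)^{-d-1}\int_{B(z,2\rho(z))}\|F\|\le C\delta\le c_1/2.\tag{2.3}$$
Here $C$ depends only on the norm, and the last inequality is our choice of $\delta$. Thus
$$g_z:=p_z-\int n(z,w)_+\,dw=q_z-\int n(w,z)_+\,dw>0.$$
For $x$ yellow and $x'$ blue, set
$$f(x,x')=\int g_z\frac{\varphi_z(x)\varphi_z(x')}{p_zq_z}\,dz+\iint n(z,w)_+\frac{\varphi_z(x)\varphi_w(x')}{p_zq_w}\,dz\,dw.$$
The two expressions for $g_z$ show that $f$ sums to 1 over $x'$ and over $x$. So $f$ is a factor fractional perfect matching. Let $G$ be its support.

If $f(x,x')>0$, there are $z,w,u$ such that $\varphi_z(x),\varphi_z(u),\varphi_w(u),\varphi_w(x')$ are all positive. Following the chain $x,z,u,w,x'$ gives
$$\|x-x'\|\le(1+1.23+1.23+1.5)\rho(x)<5\rho(x),$$
and the same holds with $\rho(x')$. In particular $G$ is locally finite.

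The finite set $V_z=\{x\in\Pi:\varphi_z(x)>0\}$ contains both colors and spans a complete bipartite subgraph of $G$. Also $x\in V_x$, and $V_z\subset V_{z'}$ for all $z'$ close enough to $z$. Hence $G$ is connected. A finite set $S\subset\Pi$ misses $V_z$ for all $z$ outside some ball. The complement of that ball is connected, so all these $V_z$ lie in one component of $G-S$, and this component contains all but finitely many vertices. Thus $G$ is one-ended, and Lemma 1.4(c) provides $M_0$. ∎

## 3. The matching rule

For a finite nonempty monochromatic set $A\subset\Pi$, let $N_r(A)$ be the set of points of the other color within distance $r$ of $A$. Call $A$ **$r$-deficient** if $|N_r(A)|<|A|$. Let $r(A)$ be the least $r$ for which $A$ is not $r$-deficient, and put
$$\tau_K(u)=\sup\{r(A):\ u\in A,\ \operatorname{diam}A\le Kr(A)\}.$$
The next proposition says that these local violations of Hall's condition are essentially the only obstacle to short edges.

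**Proposition 3.1.** *There are a constant $K$ and a factor matching such that*
$$\mathbf P^*(X>r)\le2\,\mathbf P^*(\tau_K(0)>r)+Ch(2r)\qquad(r\ge1).$$

*Proof.* Take $a$ large, as specified below, and take $m$ from Proposition 2.1(iii). Fix $J$ such that
$$\lfloor J/(20m)\rfloor\,c_04^{-d}>C_0m^{d+1},\tag{3.1}$$
and put $R_k=20^kJ$ and $K=R_{2m}$.

**Step 1. The target length.** Define
$$\sigma(x)=\max\Big(2,\ \sup\Big\{2s-\frac{\|x-y\|}{10K}:\ s\ge1,\ (y,s)\text{ is }K\text{-crowded}\Big\}\Big).$$
If $\sigma(0)>r\ge2$, then some $K$-crowded pair $(y,s)$ has $s>r/2$ and $\|y\|<20Ks$. It follows that $(0,2^jr/2)$ is $42K$-crowded for some $j\ge0$. So $\mathbf P(\sigma(0)>r)\le C\exp(-a(r/2)^d)$.

The function $\sigma$ is $1/(10K)$-Lipschitz. The Cauchy–Schwarz inequality, applied to the points in a unit cube, gives $\mathbf P^*(\sigma(0)>r)\le C\,\mathbf P(\sigma(0)>r-C)^{1/2}$. We choose $a$ so large that
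$$\mathbf P^*(2\sigma(0)>r)\le Ch(2r).\tag{3.2}$$

Call $u\in\mathbb R^d$ **rough** if $\rho(u)>\sigma(u)/40$. Fix $x$ and let $s=\sigma(x)$. Then $(x,s)$ is not $K$-crowded, and $0.9s\le\sigma\le1.1s$ on $B(x,Ks)$. Consequently the following hold in $B(x,Ks)$.

- (A) We have $\rho\le ms$, so every $M_0$-edge with an endpoint in this ball has length at most $5ms$.
- (B) The rough points have $\rho>s/50$. They are therefore covered by fewer than $m$ balls of radius $ms$ centered in $B(x,Ks)$. By Proposition 2.1(ii), at most $C_0m^{d+1}s^d$ of them belong to $\Pi$.
- (C) A non-rough point has $\rho<s/35$. If it belongs to $\Pi$, its $M_0$-edge is shorter than $s/7$.

**Step 2. Disjoint balls around the rough points.** Consider the $2m$ annuli
$$\{u:R_ks<\|u-x\|\le R_{k+1}s\},\qquad0\le k<2m.$$
Each ball in (B) meets at most two of them, so some annulus contains no rough point. Let $k(x)$ be the least index of such an annulus. Put $U_x=B(x,3R_{k(x)}\sigma(x))$, and call $B(x,R_{k(x)}\sigma(x))$ the **core** of $U_x$.

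Since $R_{k(x)}\le K/20$, the Lipschitz bound gives $\sigma(x)\le1.04\,\sigma(x')$ whenever $U_x$ meets $U_{x'}$. So the intersection graph of the balls $U_x$, for rough $x\in\Pi$, is locally finite. Using Lemma 1.4(b), select a maximal disjoint family of those with $k(x)=2m-1$. Extend it maximally by those with $k(x)=2m-2$, and so on.

For every rough $x\in\Pi$, the ball $U_x$ meets a selected ball $U_{x'}$ with $k(x')\ge k(x)$. Then $\|x-x'\|\le7R_{k(x')}\sigma(x')$. The annulus of $x'$ contains no rough point, so $x$ lies in the core of $U_{x'}$. Thus the selected cores cover all rough points of $\Pi$.

**Step 3. Rematching inside a ball.** Fix a selected $U_x$, and write $s=\sigma(x)$ and $R=R_{k(x)}$. Let $V$ be the set of endpoints of the $M_0$-edges contained in $U_x$. It has equally many points of the two colors. By (A) it contains $\Pi\cap B(x,2Rs+5ms)$. Define a graph $G$ on $V$ by joining $u,u'$ of opposite colors when
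$$\|u-u'\|\le\min\big(5ms,\ \max(s,\tau_K(u),\tau_K(u'))\big).$$

We claim that $G$ has a perfect matching. Otherwise, by Hall's theorem, some yellow set $A\subset V$ has $|N_G(A)|<|A|$. Let $A'$ be the set of blue points of $V$ outside $N_G(A)$. Then also $|N_G(A')|<|A'|$, and $\operatorname{dist}(A,A')>s$.

By (C), $M_0$ maps the non-rough points of $A$ injectively to points of $N_G(A)$ within distance $s/7$ of $A$. Hence, by (B),
$$|\{u\in N_G(A):\operatorname{dist}(u,A)>s/7\}|<C_0m^{d+1}s^d.\tag{3.3}$$
Consider the shells
$$T_i=\{u:\ (20i-12)ms\le\|u-x\|-Rs\le20ims\},\qquad1\le i\le J/(20m).$$
They are connected, lie in $B(x,2Rs)$, and contain no rough point.

Suppose that $T_i$ contains a point $z$ with $\operatorname{dist}(z,A)=s/2$. By (C) and Proposition 2.1(ii), the ball $B(z,s/4)$ contains at least $c_0(s/4)^d$ blue points, and all of them are counted in (3.3). Such balls belonging to different shells are disjoint. So by (3.1), some shell $T$ contains no such $z$.

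By connectedness, $\operatorname{dist}(\cdot,A)$ is either greater than $s/2$ throughout $T$, or smaller than $s/2$ throughout $T$. In the first case $A$ misses $T$, and in the second case $A'$ does. Call the set that misses $T$ by the name $A_1$, and split it into the parts $A_{\rm in}$ and $A_{\rm out}$ inside and outside $T$.

The points of $A_{\rm out}$ lie in $U_x$ but not in its core, so they are not rough. Their $M_0$-partners therefore lie in $N_G(A_1)$. These partners are not in $N_G(A_{\rm in})$, since $T$ has width $12ms$. Hence
$$|N_G(A_{\rm in})|\le|N_G(A_1)|-|A_{\rm out}|<|A_{\rm in}|.\tag{3.4}$$

In particular $A_{\rm in}$ is nonempty. Let $r=r(A_{\rm in})$. By (A) we have $r\le5ms$, and so $N_r(A_{\rm in})\subset V$. If $r>s$, then $\operatorname{diam}A_{\rm in}\le4Rs\le Kr$, and hence $\tau_K\ge r$ on $A_{\rm in}$. Whether or not $r>s$, we conclude that $N_r(A_{\rm in})\subset N_G(A_{\rm in})$. This contradicts (3.4) and proves the claim.

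**Step 4. The tail.** In each selected ball, replace $M_0$ on $V$ by a perfect matching of $G$. The sets $V$ are disjoint, so the result is a factor matching.

An edge that was not replaced has non-rough endpoints $u,u'$, and its length is at most $\sigma(u)/8$. A new edge $\{u,u'\}$ has length at most $\max(2\sigma(u),\tau_K(u),\tau_K(u'))$. So every edge longer than $r$ has an endpoint where $\max(2\sigma,\tau_K)>r$. Lemma 1.4(a) and (3.2) finish the proof. ∎

## 4. Deficient sets

A singleton $\{u\}$ is $r$-deficient exactly when $D(u)>r$. We show that larger deficient sets are much rarer. We treat small and large diameters separately, as is customary for random geometric graphs [P].

**Proposition 4.1.** *For each $K$, the $\mathbf P^*$-probability that $0$ lies in an $r$-deficient set $A$ with $|A|\ge2$ and $\operatorname{diam}A\le Kr$ is at most $C_K\,\varepsilon(r)h(r)$.*

*Proof.* We may assume that $r$ is large and $0$ is yellow. Let $x$ be a point of $A$ farthest from $0$, so that $A\subset B(0,\|x\|)$. For Lebesgue measure, and for counting measure on $\mathbb Z^d$ when $x\in\mathbb Z^d$, we have
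$$|B(x,r)\setminus B(0,r)|\ge\frac{\|x\|}{2r+\|x\|}\,|B(0,r)|.\tag{4.1}$$
Indeed, for $u\in B(0,r)$ the progression $u+jx$ first leaves $B(0,r)$ at some $j\le2r/\|x\|+1$, and it is then in $B(x,r)$. So at most $2r/\|x\|+1$ translates of $B(x,r)\setminus B(0,r)$ cover $B(0,r)$.

Let $\beta\in(0,1)$ be a small constant.

**Case 1: $\|x\|\le\beta r$.** The set $S=B(0,r)\cup B(x,r)$ contains fewer than $|A|$ blue points. Let $w$ be its measure in the relevant model. By (4.1),
$$|B(0,r)|+cr^{d-1}\|x\|\le w\le2|B(0,r)|.$$

For coin flips, $|A|\le k:=\lceil C\|x\|^d\rceil\le w$. For fixed $x$, the probability is thus at most
$$2^{1-w}(ew/k)^k\le h(r)\exp\big(-cr^{d-1}\|x\|+C\|x\|^d\log(Cr/\|x\|)\big)\le h(r)e^{-c'r^{d-1}\|x\|},$$
provided $\beta$ is small. Summing over $x\in\mathbb Z^d\setminus\{0\}$ gives $C\varepsilon(r)h(r)$.

For Poisson points, the Mecke formula bounds the probability by $\int_{B(0,\beta r)}\mathbf P(Z\le Z'+1)\,dx$. Here $Z$ and $Z'$ are independent Poisson variables with means $w$ and $u=v\|x\|^d$. With $q=(1+\sqrt{uw})/w\le1$,
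$$\mathbf P(Z\le Z'+1)\le q^{-1}\mathbf Eq^{Z-Z'}=q^{-1}e^{w(q-1)+u(1/q-1)}\le w\,e^{1-w+2\sqrt{uw}}.$$
We have $\sqrt{uw}\le C\beta^{d/2-1}r^{d-1}\|x\|$. Since $d\ge3$, for small $\beta$ the integral is at most
$$Cr^dh(r)\int e^{-cr^{d-1}\|x\|}\,dx=Cr^{-d(d-2)}h(r).$$

**Case 2: $\|x\|>\beta r$.** Tile space by cubes of diameter $\eta r$, with $\eta>0$ to be chosen. Let $T$ be the union of the cubes that meet $A$. The number of possibilities for $T$ is bounded in terms of $K$ and $\eta$. Put
$$S=T+B(0,(1-\eta)r),\qquad b=v(1-\eta)^dr^d,$$
and define $t$ by $\operatorname{Vol}S=b(1+t)^3$. By (4.1),
$$t\ge t_*:=(1+\beta/3)^{1/3}-1>0.$$
The Brunn–Minkowski inequality gives $(\operatorname{Vol}S)^{1/d}\ge(\operatorname{Vol}T)^{1/d}+b^{1/d}$. As $d\ge3$, the same inequality holds with exponent $1/3$. Hence $\operatorname{Vol}T\le bt^3$.

Fix such a $T$. Let $Z$ count the blue points in $S$, and let $Z'$ count the yellow points in $T\setminus\{0\}$. Every point of $S$ is within distance $r$ of $A$, so deficiency forces $Z\le Z'$. We bound the probability of this by $\mathbf E^*q^{Z-Z'}$, with $q=t/(1+t)$.

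For Poisson points, the logarithm of this bound is
$$(q-1)\operatorname{Vol}S+(1/q-1)\operatorname{Vol}T\le-b(1+2t).$$

For coin flips, each site of $S\setminus T$ contributes a factor $(1+q)/2$, and each site of $T\setminus\{0\}$ contributes $(q+1/q)/2$. Both $S$ and $T$ are unions of boundedly many convex sets of diameter $O(r)$, so their lattice counts equal their volumes up to $O(r^{d-1})$. Up to an error of this order, the logarithm of the bound is at most $-b\psi(t)$, where
$$\psi(t)=(1+3t+3t^2)\log\Big(1+\frac1{1+2t}\Big)-t^3\log\Big(1+\frac1{2t(1+t)}\Big).$$
We use $\log(1+y)\ge y\log2$ for $y\in[0,1]$ in the first term, and $\log(1+y)\le y$ in the second. This gives
$$\psi(t)\ge(1+t)\log2-t/2\ge(1+t/4)\log2.$$

Choose $\eta$ so that $(1-\eta)^d(1+t_*/4)>1$. In both models, Case 2 then has probability at most $Ch(r)e^{-cr^d}$. ∎

*Proof of the upper bound in Theorem 1.2.* Suppose that $\tau_K(0)>r$ and $D(0)\le r$. Then $0$ lies in a set $A$ with $|A|\ge2$, $\operatorname{diam}A\le Kr(A)$, and $2^jr<r(A)\le2^{j+1}r$ for some $j\ge0$. This set is $2^jr$-deficient and has diameter at most $2K\cdot2^jr$. Summing Proposition 4.1 over $j$ gives
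$$\mathbf P^*(\tau_K(0)>r)\le(1+C\varepsilon(r))h(r).$$
By Proposition 3.1, $\mathbf P^*(X>r)\le(2+C\varepsilon(r))h(r)$. ∎

## 5. The plane

Let $d=2$. We first match within coarser and coarser cells, as in [S], [HPPS] and [T1], but we minimize total length. We then cut the long edges into steps whose lengths are spread evenly over many scales. The rerouting uses alternating paths through short edges, a device that also appears in [T1].

**Randomness for the partitions.** For Poisson points, let $\mathcal G$ be the $\sigma$-algebra generated by $\Pi$. For coin flips, let it be generated by the three-dot products
$$\xi(x)=\omega(x)\omega(x+e_1)\omega(x+e_2),$$
familiar from Ledrappier's example [L].

**Lemma 5.1.** *Given $\mathcal G$, the signs $\omega(x)$, $x\in\Pi$, are orthonormal. For coin flips, $\xi$ is an i.i.d. field of fair signs.*

*Proof.* The Poisson case is clear. For a finite nonempty $S\subset\mathbb Z^2$, the product $\prod_{x\in S}\xi(x)$ is a monomial in $\omega$. Each vertex of the convex hull of $S+\{0,e_1,e_2\}$ occurs in it exactly once, and there are at least three such vertices. So this monomial is orthogonal to $1$ and to every $\omega(x)\omega(y)$. Together with $1$, these monomials span a dense subspace of $L^2(\mathcal G)$. Both claims follow. ∎

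Define disjoint $\mathcal G$-measurable **pairs** as follows. For coin flips, take $\{x,x+e_1\}$ whenever $\xi(x)=1$ and $\xi(x+e_1)=-1$. For Poisson points, take any two points at distance at most 1 that have no third point within distance 1 of either.

A pair of opposite colors is a **relay**. Relays have positive intensity and a finite range of dependence. A Chernoff bound and a union bound over a net therefore give $c_2>0$ such that, for large $t$,
$$\mathbf P\big(\text{some }B(y,t)\text{ with }\|y\|\le t^2\text{ contains fewer than }c_2t^2\text{ relays}\big)\le Ce^{-ct^2}.\tag{5.1}$$

**The sequence of partitions.** Let $L_0$ be large and $L_k=L_{k-1}^{1.1}$. Constants in this section do not depend on $L_0$ until it is fixed in Step 2.

The cells of level 0 are the pairs and the remaining singletons. Each is centered at its lexicographically first point, and $Z_0$ is the set of centers. For $k\ge1$, let $Z_k$ be a maximal subset of $Z_{k-1}$ with pairwise distances greater than $L_k$. By Lemma 1.4(b) it can be chosen as a factor of $\xi$, respectively $\Pi$.

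Attach each point of $Z_{k-1}$ to a nearest point of $Z_k$. The level-$k$ cell with center $z\in Z_k$ is the union of the level-$(k-1)$ cells whose centers are attached to $z$. It lies in $B(z,2L_k)$, and all cells are $\mathcal G$-measurable.

Write $\langle\phi\rangle_k$ for the expected sum of $\phi(Q)$ over the level-$k$ cells $Q$ with center in a unit square. For $k\ge1$ we have $\langle1\rangle_k\le CL_k^{-2}$. By mass transport, $\langle|Q|\rangle_k\le2$. Lemma 5.1 and the Cauchy–Schwarz inequality then give
$$\langle\omega(Q)^2\rangle_k\le2,\qquad\langle|\omega(Q)|\rangle_k\le C/L_k.\tag{5.2}$$

The next lemma is the upper bound of [AKT], with the Fourier proof of Bobkov and Ledoux [BL].

**Lemma 5.2.** *Let $L\ge2$ and $x_1,\dots,x_n\in B(z,2L)$. Let $a_1,\dots,a_n$ be orthogonal random variables with $\mathbf Ea_i^2\le\alpha^2$. Then*
$$\mathbf E\sup_f\sum_ia_if(x_i)\le C\alpha(n+L^2)\sqrt{\log L},$$
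*where $f$ ranges over the 1-Lipschitz functions with $f(z)=0$.*

*Proof.* Multiplying $f$ by a cutoff gives a $C$-Lipschitz function $g$ on a torus of side $\ell=CL$, which agrees with $f$ on $B(z,2L)$. Its Fourier coefficients satisfy
$$\sum_{p\in\mathbb Z^2}(1+|p|^2)|\hat g(p)|^2\le CL^2.$$
Convolving with a standard Gaussian changes $g$ by at most $C$, and multiplies $\hat g(p)$ by $e^{-c|p|^2/L^2}$. Put $S(p)=\sum_ja_je^{2\pi i\,p\cdot x_j/\ell}$. The supremum is at most
$$C\sum_j|a_j|+CL\Big(\sum_p\frac{e^{-2c|p|^2/L^2}}{1+|p|^2}|S(p)|^2\Big)^{1/2}.$$
Since $\mathbf E|S(p)|^2\le\alpha^2n$, the expectation is at most $C\alpha(n+L\sqrt{n\log L})$. ∎

For a cell $Q$ with center $z$, let $W(Q)=\sup_f\sum_{x\in Q}\omega(x)f(x)$, over the same class of $f$. Lemmas 5.1 and 5.2 give
$$\langle W\rangle_k\le C\sqrt{\log L_k}\qquad(k\ge1).\tag{5.3}$$

**Step 1. Matching within cells.** For $k=0,1,\dots$, in each level-$k$ cell, match as many of the still unmatched points as possible, and subject to this minimize the total length. Level 0 matches exactly the relays. After level $k$, a cell $Q$ has $|\omega(Q)|$ unmatched points, all of one color. By (5.2), every point is eventually matched. Edges of level $k$ have length at most $4L_k$.

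Let $k\ge2$, and let $Q$ be a level-$k$ cell with center $z$. Let $N(Q)$ be the number of its level-$k$ edges and $H(Q)$ their total length. We claim that
$$\langle N\rangle_k\le C/L_{k-1},\qquad\langle N^2\rangle_k\le CL_k^{2/11},\qquad\langle H\rangle_k\le C\sqrt{\log L_k}.\tag{5.4}$$

We have $N(Q)\le\sum_{Q'}|\omega(Q')|$, where $Q'$ ranges over the level-$(k-1)$ cells in $Q$. There are at most $C(L_k/L_{k-1})^2=CL_k^{2/11}$ such cells. So the first two bounds follow from (5.2).

For the third, let $\nu$ be the restriction of $\omega$ to the points of $Q$ that are unmatched after level $k-1$. Balance $\nu$ by adding points at $z$. Kantorovich duality then gives $H(Q)\le\sup_f\nu(f)$. For a subcell $Q'$ with center $z'$,
$$|\nu(f1_{Q'})-\omega(Q')f(z')|\le2L_{k-1}|\omega(Q')|,\qquad|\omega(f1_{Q'})-\omega(Q')f(z')|\le W(Q').$$
Hence
$$H(Q)\le W(Q)+\sum_{Q'}\big(W(Q')+2L_{k-1}|\omega(Q')|\big),$$
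and (5.2) and (5.3) complete the proof of (5.4).

**Step 2. Stations.** Put $t_k=L_k^{0.8}$, and let $I_k$ be the set of powers of 2 in $[t_k,t_{k+1})$. Then $|I_k|$ is of order $\log L_k$.

Call a cell of level $k\ge2$, with center $z$, **regular** if $N(Q)\le L_k^{1.3}$ and every ball of radius $t_k$ centered in $B(z,2L_k)$ contains at least $c_2t_k^2$ relays. By (5.1) and (5.4), the level-$k$ edges of irregular cells have intensity at most
$$CL_k^{2/11-1.3}+CL_k^{1.3}e^{-ct_k^2}\le CL_k^{-1.1}.\tag{5.5}$$

View each level-$k$ edge of a regular cell as a line segment. Cut it into $|I_k|$ equal parts, labelled by the elements of $I_k$. Cut the part labelled $t$ into the least possible number of equal **steps** of length at most $t$. Call all interior cut points **stations** of level $k$. A regular cell has at most
$$L_k^{1.3}(|I_k|+4L_k/t_k)\le CL_k^{1.5}$$
stations.

We assign distinct relays to the stations, so that a level-$k$ station $y$ receives a relay contained in $B(y,t_k)$. Proceed in increasing order of $k$. At each level make a maximal assignment, by applying Lemma 1.4(b) to the conflict graph of admissible station–relay pairs.

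Suppose that a level-$k$ station $y$ receives nothing. Then all relays in $B(y,t_k)$ have been taken by stations of levels $j\le k$ lying in $B(y,2t_k)$. Since $Z_j$ is $L_j$-separated, the number of such stations is at most
$$C\sum_{j=2}^k(1+t_k/L_j)^2L_j^{1.5}\le Ct_k^2\big(L_k^{-0.1}+L_0^{-0.5}\big).$$
We fix $L_0$ so large that this is less than $c_2t_k^2$. Then regularity shows that every station receives a relay.

**Step 3. Rematching.** Consider a subdivided edge from a yellow point $u$ to a blue point $u'$. Let $(y_1,b_1),\dots,(y_n,b_n)$ be the relays of its consecutive stations, with $y_i$ yellow and $b_i$ blue. Replace the edge and these relays by
$$\{u,b_1\},\ \{y_1,b_2\},\ \dots,\ \{y_n,u'\}.$$
Doing this for all subdivided edges gives a factor matching, since no relay is used twice.

Each new edge corresponds to a step. If that step has label $t\in I_k$, the edge has length at most $t+2t_k\le3t$. We have $t\le L_k^{0.88}$ and $L_{k-1}=L_k^{10/11}$. So by (5.4), the steps with label $t$ have intensity at most
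$$\frac{\langle H\rangle_k}{|I_k|\,t}+\langle N\rangle_k\le\frac C{t\sqrt{\log t}}.$$
The sets $I_k$ are disjoint. Together with (5.5), this gives, for $r>4L_1$,
$$\mathbf P^*(X>r)\le C\sum_{t=2^i\ge r/3}\frac1{t\sqrt{\log t}}+C\sum_{k:\,L_k\ge r/4}L_k^{-1.1}\le\frac C{r\sqrt{\log r}}.$$
This proves the upper bound in Theorem 1.1. ∎

## 6. Lower bounds

*Proof of the lower bounds in Theorem 1.2.* Let $M$ be invariant, and let $S=\{x\in\Pi:D(x)>r\}$. Every edge that meets $S$ is longer than $r$. By Lemma 1.4(a),
$$\mathbf P^*(X>r)\ge2h(r)-\mathbf P^*(0\in S,\ M(0)\in S).$$
Two given points of opposite colors both lie in $S$ with probability at most $h(r)^2$. For Poisson points this is independence of the two colors. For coin flips the two monochromatic lattice balls must be disjoint. Summing over the possible positions of $M(0)$ in $B(0,2r)$, we get
$$\mathbf P^*(X>r)+\mathbf P^*(X>2r)\ge2h(r)-Cr^dh(r)^2.$$
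If $\limsup\mathbf P^*(X>r)/h(r)$ is finite, then $\mathbf P^*(X>2r)\le Ch(2r)$. Therefore $\mathbf P^*(X>r)\ge(2-C\varepsilon(r))h(r)$. This gives the bound on the limsup, and also the remaining half of the estimate for our matching. ∎

*Proof of the lower bound in Theorem 1.1.* For an integer $L\ge2$, let $\Lambda=[0,L)^2$ and
$$W_L=\sup_f\sum_{x\in\Pi\cap\Lambda}\omega(x)f(x),$$
where $f$ is 1-Lipschitz and $f(0)=0$. An edge inside $\Lambda$ contributes at most its length to the sum. A point of $\Lambda$ matched outside $\Lambda$ contributes at most $CL$, and by invariance the expected number of such points is at most $CL\,\mathbf E^*\min(X,L)$. Thus
$$\mathbf EW_L\le CL^2\,\mathbf E^*\min(X,L).$$
It remains to show that $\mathbf EW_L\ge cL^2\sqrt{\log L}$ for large $L$.

By [AKT], the shortest matching between two independent samples of $n$ uniform points in the unit square has expected total length at least $c\sqrt{n\log n}$. In the Poisson model, condition on the numbers of points of the two colors in $\Lambda$, and discard the surplus. This changes $\mathbf EW_L$ by $O(L^2)$. Kantorovich duality then gives the required bound.

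To treat coin flips, move each Poisson point to the lower left corner of its lattice square, again at a cost of $O(L^2)$. The resulting net charges $a_x$ are i.i.d. and symmetric, and
$$\mathbf E\sup_f\sum_{x\in\Lambda\cap\mathbb Z^2}a_xf(x)\ge cL^2\sqrt{\log L}.$$
By Lemma 5.2, for a large constant $A$ the terms with $|a_x|>A$ contribute at most half of this lower bound. Write $a_x=\omega(x)|a_x|$, with fair signs $\omega(x)$ independent of the $|a_x|$. The expectation over the signs is a convex even function of each coefficient. So the remaining terms contribute at most $A$ times the value of $\mathbf EW_L$ for coin flips, which gives the required bound.

The statement about the limsup follows because $\int_2^L dr/(r\sqrt{\log r})\le2\sqrt{\log L}$. ∎

*Proof of Proposition 1.3.* Fix a small $\eta>0$. Call $x$ **settled** if the colors in $B(x,\ell)$ determine $M(x)$ and $M(x)\in B(x,\ell)$. Choose $\ell$ so that the origin is settled with probability at least $1-\eta$. Let $L=2(3\eta)^{1/d}r\le r$, and let $|\cdot|$ count lattice points.

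Condition on $B(0,L)$ being entirely yellow. This does not affect which points outside $B(0,L+\ell)$ are settled, and the settled ones cannot be matched into $B(0,L)$. By Markov's inequality, with conditional probability at least $1/2$, at most $2\eta|B(0,2r)|$ points of $B(0,2r)\setminus B(0,L+\ell)$ are unsettled. For large $r$,
$$|B(0,L)|>2\eta|B(0,2r)|+|B(0,L+\ell)\setminus B(0,L)|,$$
so some point of $B(0,L)$ is then matched farther than $r$. Hence
$$|B(0,L)|\,\mathbf P(X>r)\ge2^{-|B(0,L)|-1}.$$
It follows that $\mathbf P(X>r)\ge\exp(-C\eta r^d)$ for large $r$, with $C$ independent of $\eta$. ∎

## References

[AKT] M. Ajtai, J. Komlós and G. Tusnády, On optimal matchings, *Combinatorica* 4 (1984), 259–264.

[BKS] M. Bowen, G. Kun and M. Sabok, Perfect matchings in hyperfinite graphings, arXiv:2106.01988.

[BL] S. Bobkov and M. Ledoux, A simple Fourier analytic proof of the AKT optimal matching theorem, *Ann. Appl. Probab.* 31 (2021).

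[CFW] A. Connes, J. Feldman and B. Weiss, An amenable equivalence relation is generated by a single transformation, *Ergodic Theory Dynam. Systems* 1 (1981), 431–450.

[CPPR] S. Chatterjee, R. Peled, Y. Peres and D. Romik, Gravitational allocation to Poisson points, *Ann. of Math.* 172 (2010), 617–671.

[ESY] D. Elboim, Y. Spinka and O. Yakir, Optimal matchings of randomly perturbed lattices, arXiv:2506.16873.

[HMO] M. Huesmann, F. Mattesini and F. Otto, There is no stationary cyclically monotone Poisson matching in 2d, arXiv:2109.13590.

[HP] A. Holroyd and Y. Peres, Extra heads and invariant allocations, *Ann. Probab.* 33 (2005), 31–52.

[HPPS] A. Holroyd, R. Pemantle, Y. Peres and O. Schramm, Poisson matching, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009), 266–287.

[KST] A. Kechris, S. Solecki and S. Todorcevic, Borel chromatic numbers, *Adv. Math.* 141 (1999), 1–44.

[L] F. Ledrappier, Un champ markovien peut être d'entropie nulle et mélangeant, *C. R. Acad. Sci. Paris* 287 (1978).

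[MT] R. Markó and Á. Timár, A Poisson allocation of optimal tail, *Ann. Probab.* 44 (2016).

[P] M. Penrose, *Random Geometric Graphs*, Oxford University Press, 2003.

[PR] X. Pérez-Giménez and A. Raz, Perfect matchings in the random bipartite geometric graph, AMS meeting abstract 1161-05-76 (2020).

[S] T. Soo, Translation-equivariant matchings of coin-flips on $\mathbb Z^d$, arXiv:math/0610334.

[SY] Y. Spinka and O. Yakir, Optimal factor matchings for point processes on non-amenable unimodular graphs, arXiv:2601.08983.

[T1] Á. Timár, Invariant matchings of exponential tail on coin flips in $\mathbb Z^d$, arXiv:0909.1090.

[T2] Á. Timár, A factor matching of optimal tail between Poisson processes, arXiv:2106.04524.
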